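\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand\bC{\mathbb C}
\newcommand\bR{\mathbb R}
\newcommand\bZ{\mathbb Z}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cL{\mathcal L}
\newcommand\cO{\mathcal O}
\newcommand\one{\mathbf 1}
\newcommand\id{\mathrm{id}}
\newcommand\ev{\mathrm{ev}}
\newcommand\coev{\mathrm{coev}}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Spec{Spec}
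\DeclareMathOperator\tr{tr}
\newcommand\define[1]{\emph{#1}}
\newcommand\cat[1]{\textnormal{\textsc{#1}}}

\title[Higher tensor categories and condensable lines]{Higher tensor categories with no condensable line operators have grouplike components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the simple objects of every tensor $2$-category with a given category of line operators form a group if and only if that category has no nontrivial connected \'etale algebra. For all $n\geq 2$ and arbitrary line operators, the components of a tensor $n$-category multiply as double cosets $H\backslash G/H$, where $H$ is a Galois group of transparent lines. We assume no semisimplicity, no bound on the number of simple objects, and no base field. If the transparent lines have moderate growth, then $G$ is locally compact and $H$ is compact and open. Without moderate growth this can fail.
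\end{abstract}
\maketitle

\section{Introduction}

The topological operators of an $(n+1)$-dimensional quantum field theory are expected to form a monoidal $n$-category $\cC$ with duals. Its objects are the operators of codimension one. Its line operators form the braided $1$-category $\Omega^{n-1}\cC$, obtained by repeatedly taking endomorphisms of the unit. Johnson-Freyd and Yu \cite{JFY} proved that when $\cC$ is a fusion $2$-category over $\bC$ whose lines are $\cat{Vec}$ or $\cat{SVec}$, the simple objects form a finite group. We determine exactly which categories of lines force the simple objects to be invertible, and what replaces the group for all other categories of lines.

We work with \define{tensor $n$-categories} (Definition~\ref{def-tensor}). These have duals, adjoints and a simple unit, and at the top level they are abelian with objects of finite length. They may be nonsemisimple and may have infinitely many simple objects and simple lines. No base field is fixed. Likewise, a \define{braided tensor category} is a rigid braided abelian category with simple unit $\one$ whose objects have finite length. An algebra in it is \define{\'etale} if it is commutative and separable, and \define{connected} if it is nonzero and not a product of two nonzero algebras. Physically, connected \'etale algebras are the condensable lines. Extending the terminology of \cite{DMNO}, we call the category \define{completely anisotropic} if $\one$ is its only connected \'etale algebra.

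\begin{maintheorem}\label{thm-objects}
For a braided tensor category $\cB$, the following are equivalent.
\begin{enumerate}
\item In every tensor $2$-category $\cC$ with $\Omega\cC\simeq\cB$, the equivalence classes of simple objects form a group under the tensor product.
\item $\cB$ is completely anisotropic.
\end{enumerate}
\end{maintheorem}

Besides $\cat{Vec}$ and $\cat{SVec}$, condition (2) holds for the representations of any connected affine group scheme over an algebraically closed field of any characteristic.

For general lines and general $n$ we pass to the set $\pi_0\cC$ of \define{components}, identifying two simple objects when a nonzero $1$-morphism joins them. The product $a\cdot b$ of two components is a finite set of components.

\begin{maintheorem}\label{thm-cosets}
Let $\cC$ be a tensor $n$-category with $n\geq2$. There are a set $S$, a closed transitive subgroup $G\subset\Sym(S)$ with point stabilizer $H$, and a bijection
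$$\pi_0\cC\cong H\backslash G/H$$
which takes the product of components to the product of double cosets.
\end{maintheorem}

Write $S_a\subset S$ for the $H$-orbit corresponding to a component $a$. Write $\cE$ for the M\"uger centre of $\Omega^{n-1}\cC$, that is, the full subcategory of \define{transparent} lines, which braid trivially with all lines. The next theorem says that $H$ is the Galois group of a family of \'etale algebras in $\cE$.

\begin{maintheorem}\label{thm-galois}
There are connected \'etale algebras $T_a\in\cE$, for $a\in\pi_0\cC$, and a choice of $G$ in Theorem~\ref{thm-cosets}, with bijections
$$\{H\text{-orbits on }S_{a_1}\times\dots\times S_{a_m}\}\cong\{\text{connected factors of }T_{a_1}\otimes\dots\otimes T_{a_m}\}$$
for all $a_1,\dots,a_m$. They are compatible with permuting, repeating and omitting indices.
\end{maintheorem}

Recall that $\cE$ has \define{moderate growth} if for each object $V$ the length of $V^{\otimes m}$ is at most exponential in $m$.

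\begin{maintheorem}\label{thm-sharp}
Keep the notation above.
\begin{enumerate}
\item If $\cE$ is completely anisotropic, then $\pi_0\cC$ is a group. Conversely, a braided tensor category whose M\"uger centre is not completely anisotropic is the category of lines of a tensor $2$-category whose components do not form a group.
\item If $\cE$ has moderate growth, then $G$ is totally disconnected and locally compact, and $H$ is compact and open. Conversely, the double cosets of every such pair are the components of a tensor $2$-category over $\bC$ whose lines have moderate growth.
\item There is a locally semisimple tensor $2$-category over $\bC$ with three components whose product is not that of the double cosets of any compact open subgroup.
\end{enumerate}
\end{maintheorem}

In particular, $G$ is finite when $\pi_0\cC$ is finite and $\cE$ has moderate growth.

\begin{rem}
The closest earlier result is \cite[Corollary E]{DHJ}, which deduces the double coset rule for fusion $2$-categories over $\bC$ from their classification. That classification rests on \cite{JFY} through the Morita theory of \cite{Dec}, which was extended to all fields of characteristic zero in \cite{DS}. In \cite{DHJ} the subgroup is the whole (super)group of $\cE$. Our $G$ acts faithfully on $G/H$, so our $H$ is a quotient of that group; see the final remark of \S\ref{sec-sharp}. For finite symmetries, physical arguments relate noninvertible surfaces to condensable lines \cite{BR}, and show that the components of a fusion $3$-category without lines form a group \cite{PR}. Finite nonsemisimple monoidal $2$-categories are studied in \cite{GL,DSZ}.

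We use neither the classification nor Morita theory. Wrapping an operator on a sphere to produce a line is the method of \cite{LKW,JFY}. The construction of $G$ is a variant of Fra\"iss\'e's amalgamation method. The idea that \'etale algebras of fast growth have infinite permutation groups as Galois groups is due to Harman and Snowden \cite{HS}.
\end{rem}

Section~\ref{sec-def} sets up tensor $n$-categories and constructs the examples needed later. Theorems~\ref{thm-objects}--\ref{thm-sharp} are proved in that order in \S\S\ref{sec-objects}--\ref{sec-sharp}.

\section{Tensor $n$-categories}\label{sec-def}

Throughout, $n\geq2$, and $n$-categories are weak and essentially small. For a $1$-morphism $f:X\to X'$, let $\cL_f$ be the $1$-category obtained from $\hom(X,X')$ by taking endomorphisms $n-2$ times, starting at $f$. We call it the category of \define{lines on $f$}. Let $1_f\in\cL_f$ be the iterated identity of $f$, and put $\cO(f)=\End(1_f)$. For an object $X$ we abbreviate $\id_X$ to $X$ in such notation. Thus for $n=2$ we have $\cL_f=\hom(X,X')$ and $1_f=f$.

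\begin{definition}\label{def-tensor}
A \define{tensor $n$-category} is a monoidal $n$-category $\cC$ such that:
\begin{enumerate}
\item objects have left and right duals, and $k$-morphisms have left and right adjoints for $1\leq k<n$;
\item $\cC$ and its iterated hom-categories have finite direct sums, and the $1$-categories of $(n-1)$-morphisms are abelian with objects of finite length;
\item the unit is simple and every object is a finite direct sum of simple objects, where $X$ is called \define{simple} if $1_X$ is simple in $\cL_X$.
\end{enumerate}
\end{definition}

Fusion $2$-categories \cite{DR} and compact semisimple tensor $2$-categories \cite{DS} are examples. We write $X^\vee$ for the dual with $\ev:X^\vee\otimes X\to\one$ and $\coev:\one\to X\otimes X^\vee$, and ${}^\vee X$ for the other dual. We often omit $\otimes$ between objects.

Fix a tensor $n$-category $\cC$ and put $\cB=\cL_\one=\Omega^{n-1}\cC$. This is a braided tensor category, and it is symmetric if $n\geq3$. Composition and tensor product induce functors
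$$\circ:\cL_g\times\cL_f\to\cL_{g\circ f},\qquad \otimes:\cL_g\times\cL_f\to\cL_{g\otimes f}.$$
Taking endomorphisms preserves products. These functors therefore have the same associators and interchangers, with the same coherences, as in a monoidal $2$-category. This lets us treat all $n$ at once.

Call a commuting square of functors $F'U\simeq U'F$ \define{adjointable} if $F$ and $F'$ have right adjoints and the mate $UF^R\to F'^RU'$ is invertible. In that case $U$ and $U'$ carry the unit and counit of $F$ to those of $F'$.

\begin{lemma}\label{lem-adj}
The functors $1_f\circ-$, $-\circ1_f$, $1_f\otimes-$ and $-\otimes1_f$ between categories of lines have both adjoints, and so are exact. The squares in which $(F,U)$ is one of
$$(1_g\circ-,\ -\circ1_f),\qquad(-\otimes1_f,\ 1_Y\otimes-),\qquad(1_g\otimes-,\ -\otimes1_X)$$
are adjointable. Here $f,g$ are $1$-morphisms and $X,Y$ are objects.
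\end{lemma}

\begin{proof}
Let $F$ be a functor with a right adjoint and unit $\eta$, and suppose that the $1$-morphisms of its source have adjoints. The equivalence $\hom(Fx,Fy)\simeq\hom(x,F^RFy)$ identifies the action of $F$ on $\hom(x,y)$ with $\eta_y\circ-$, which has both adjoints. If $F$ lies in an adjointable square, then the induced square of hom-categories is identified with the square formed by $\eta_y\circ-$, $U\eta_y\circ-$ and $U$. This square is adjointable because $U$ preserves the adjunction $\eta_y\dashv\eta_y^R$.

So both properties are inherited by hom-categories. Start with tensoring by an object, whose adjoints are given by duals, or composing with a $1$-morphism, whose adjoints are given by adjoints. The corresponding squares are adjointable by associativity and because functors preserve adjunctions. Now iterate. Tensoring with a $1$-morphism is a composite of these two kinds of functor.
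\end{proof}

An object of a category with a zero object is zero exactly when its identity is zero. Hence $f=0$ if and only if $1_f=0$. The next statement extends \cite[Proposition 1.2.19]{DR}.

\begin{proposition}[Schur's Lemma]\label{schur}
If $f:X\to Y$ and $g:Y\to Z$ are nonzero and $Y$ is simple, then $g\circ f\neq0$.
\end{proposition}

\begin{proof}
Use the first square of Lemma~\ref{lem-adj}. The unit $1_Y\to F^R1_g$ is nonzero because $1_g\neq0$, so it is injective. The exact functor $-\circ1_f$ carries it to an injection $1_f\to F'^R1_{g\circ f}$. Thus $1_{g\circ f}\neq0$.
\end{proof}

If $X=\bigoplus Z_i$ with each $Z_i$ simple, then $\cO(X)=\prod\cO(Z_i)$. This ring is commutative by the Eckmann--Hilton argument, so it is a product of fields. The simple summands $Z$ of $X$ are therefore \emph{canonical}: they correspond to the primitive idempotents $p_Z\in\cO(X)$. This has no analogue when $n=1$. Each $1$-morphism is thus a matrix, whose \define{entries} are $1$-morphisms between simple summands. Matrix multiplication involves no cancellation, since a direct sum with a nonzero summand is nonzero.

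\begin{corollary}\label{cor-support}
If $V$ is simple and $f:V\to V'$ is nonzero, then $\id_U\otimes f\otimes\id_W$ is nonzero on every simple summand $Z$ of $UVW$.
\end{corollary}

\begin{proof}
The inclusion of $Z$ has a nonzero mate $U^\vee\otimes Z\otimes{}^\vee W\to V$. Compose it with $f$ and apply Proposition~\ref{schur}.
\end{proof}

The relation $\hom(X,Y)\neq0$ on simple objects is transitive by Schur's Lemma and symmetric by taking adjoints.

\begin{definition}
The classes of this relation are the \define{components} of $\cC$. For components $a\ni X$ and $b\ni Y$, the \define{product} $a\cdot b$ is the set of components of the simple summands of $XY$. The component of $\one$ is written $e$, and that of $X^\vee$ is written $a^*$.
\end{definition}

The equivalences $\hom(XY,Z)\simeq\hom(X,ZY^\vee)\simeq\hom(Y,{}^\vee X\,Z)$ show that $a\cdot b$ is independent of $X$ and $Y$. Since $\hom(XY,\one)$ and $\hom(\one,XY)$ vanish together, the two duals of $X$ lie in the same component. We obtain
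\begin{equation}\label{frob}
c\in a\cdot b\iff a\in c\cdot b^*\iff b\in a^*\cdot c,\qquad e\cdot a=a\cdot e=\{a\}.
\end{equation}

We now recall some facts about \'etale algebras in an arbitrary braided tensor category $\cB$. In a rigid abelian monoidal category, every subobject of the unit is a direct summand (see \cite[Proposition 1.17]{DM} and \cite[\S4.3]{EGNO}). Modules over an \'etale algebra $Q$ are summands of free modules, so they form a rigid abelian monoidal category $\cB_Q$. Hence $Q$ is a finite product of connected \'etale algebras, its \define{factors}, and these have no proper nonzero ideals. In particular, \emph{a unital homomorphism from a connected \'etale algebra to a nonzero algebra is injective}.

An \define{\'etale scheme} is a formal disjoint union of symbols $\Spec Q$, where $Q\in\cB$ is a transparent connected \'etale algebra. Morphisms are opposite to algebra maps. Fibre products exist because $Q\otimes_PQ'$ is a direct factor of $Q\otimes Q'$, and diagonals are unions of components. The following is a convolution version of \cite[Construction 2.1.19]{DR}.

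\begin{proposition}\label{prop-sep}
Let $\Gamma\rightrightarrows\Spec P$ be a groupoid in \'etale schemes, with $P$ connected. There is a tensor $2$-category $\cat{Sep}(\cB,\Gamma)$ with lines $\cB_P$ and with the same components as $\Gamma$. The product $a\cdot b$ is the set of components met by the composition map $a\times_{\Spec P}b\to\Gamma$. If $\cB$ is semisimple, then $\cat{Sep}(\cB,\Gamma)$ is locally semisimple.
\end{proposition}

\begin{proof}
For each component $\Spec Q$ of $\Gamma$, form the $2$-category of separable algebras, bimodules and intertwiners in the braided tensor category $\cB_Q$. Take the direct sum over all components. Since $Q$ is separable, an algebra in $\cB_Q$ is separable if and only if it is separable in $\cB$.

If $X$ lies over $Q$ and $Y$ over $Q'$, then $X\otimes_PY$ is a separable algebra over $Q\otimes_PQ'$. Define the product of $X$ and $Y$ by restricting scalars along the composition map $\Spec(Q\otimes_PQ')\to\Gamma$, and do the same for bimodules. The coherence data are those of the relative tensor product of algebras in $\cB$. The unit is $P$, placed on the identity section.

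The dual of $X$ is the opposite algebra, transported along the inversion of $\Gamma$. The two crossings give the two duals. Evaluation and coevaluation are both the bimodule $X$, and the zigzag identities reduce to $X\otimes_XX\cong X$. A bimodule between separable algebras is a summand of a free module on either side, so it has both adjoints.

The hom-categories are abelian with objects of finite length, and are semisimple if $\cB$ is. By the fact recalled above, the bimodule $X$ is semisimple, so $X$ is a finite sum of simple objects. Every nonzero $X$ over $Q$ is joined to the object $Q$ by the bimodule $X$. This identifies the components, and their product is computed on the objects $Q$.
\end{proof}

\section{Proof of Theorem~\ref{thm-objects}}\label{sec-objects}

We begin with general $n$. For $f:X\to X'$, let $\cB$ act on $\cL_f$ by $x\triangleleft b=x\circ(b\otimes1_X)$. By Lemma~\ref{lem-adj} the object $1_f$ has an internal endomorphism algebra $A_f\in\cB$:
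$$\hom_\cB(b,A_f)=\hom_{\cL_f}(1_f\triangleleft b,1_f),\qquad\text{so that}\qquad\hom_\cB(\one,A_f)=\cO(f).$$
For $n=2$, the object $A_X$ is the circle integral of \cite{JFY}, and the second formula is their state-operator correspondence. We call morphisms $b\to A_f$ \define{elements} of $A_f$.

Using $1_X\otimes b$ in place of $b\otimes1_X$ gives an algebra $A'_f$. For a $1$-morphism $h$ whose source is a product $YX$, using $1_Y\otimes b\otimes1_X$ gives an algebra $M_h$.

A $\cB$-module functor which preserves the base objects induces a unital homomorphism of these algebras. Composition with $1_f$ on either side is such a functor, using the interchanger on one of the sides. It gives
$$A_X\xrightarrow{\ s_f\ }A_f\xleftarrow{\ t_f\ }A_{X'}.$$
We use the same letters for $A'$ and $M$. Tensoring gives homomorphisms $A_f\to A_{f\otimes g}$ and $A'_g\to M_{g\otimes f}\leftarrow A_f$. These commute with $s$ and $t$ by functoriality of $\otimes$. Finally, $A_f$ is the product of the algebras of the entries of $f$, and similarly for $A'_f$.

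\begin{lemma}[K\"unneth formula]\label{kunneth}
The algebras $A_X$ and $A'_X$ are commutative. The images of $A'_g$ and $A_f$ in $M_{g\otimes f}$ commute up to a braiding. If $f$ or $g$ is an identity, then multiplication is an isomorphism
$$A'_g\otimes A_f\cong M_{g\otimes f}.$$
In particular $\cO(YX)=\hom_\cB(\one,A'_Y\otimes A_X)$.
\end{lemma}

\begin{proof}
The two products of elements $\phi,\psi$ of $A_X$ are the horizontal composites $\phi\circ\psi$ and $\psi\circ\phi$. By naturality of the interchanger they differ by the braiding of $\cB$; compare \cite[Lemma 3.5]{DMNO}. The same applies to $A'_X$. For elements $\phi'$ of $A'_g$ and $\phi$ of $A_f$, both products are $\phi'\otimes\phi$ composed with interchangers, so they too differ by a braiding.

Suppose $g=\id_Y$. Put $U=1_Y\otimes-:\cB\to\cL_Y$ and $F'=-\otimes1_f:\cL_Y\to\cL_{Y\otimes f}$. Lemma~\ref{lem-adj} gives $F'^R(1_{Y\otimes f})\cong U(A_f)$. Since $\cB$ is rigid, the monoidal functor $U$ satisfies the projection formula. Hence
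$$M_{Y\otimes f}=U^RF'^R(1_{Y\otimes f})\cong U^RU(A_f)\cong U^R(1_Y)\otimes A_f=A'_Y\otimes A_f.$$
The inverse isomorphism is adjoint to the composite of the two counits, which is the multiplication map. If instead $f$ is an identity, use the third square of Lemma~\ref{lem-adj} and commute the two factors.
\end{proof}

Let $X$ be simple and put $Y=X^\vee$. By duality, the $\cB$-module functors $\cL_X\to\cL_\ev\leftarrow\cL_Y$ given by $1_\ev\circ(1_Y\otimes-)$ and $1_\ev\circ(-\otimes1_X)$ are equivalences. We use them to identify $A_X=M_\ev=A'_Y=:A$. Then $M_{YX}=A\otimes A$, and $s_\ev:M_{YX}\to M_\ev$ is the multiplication $\mu$ of $A$. For an element $x$ of $A$ put
\begin{equation}\label{xi}
\xi(x)=x\otimes1-1\otimes x,\qquad\text{so that}\qquad s_\ev(\xi(x))=0.
\end{equation}

\begin{lemma}\label{lem-kill}
Let $h:YX\to\one$ be nonzero on a simple summand $D$. If an element $\xi$ of $M_{YX}$ satisfies $s_h(\xi)=0$, then $\xi p_D=0$.
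\end{lemma}

\begin{proof}
The element $\xi p_D$ is a morphism in $\cL_{YX}$ with values in the simple summand $1_D$ of $1_{YX}$. If it is nonzero, then it surjects onto $1_D$. The exact functor $1_h\circ-$ then takes it to a surjection onto $1_{h|_D}\neq0$. But this functor takes it to $s_h(\xi)s_h(p_D)=0$.
\end{proof}

\begin{proposition}\label{prop-etale}
If $X$ is simple, then $A_X$ and $A'_X$ are connected \'etale algebras.
\end{proposition}

\begin{proof}
Choose a simple summand $D$ of $YX$ on which $\ev$ is nonzero. Then $\mu(p_D)$ is a nonzero idempotent of the field $\cO(X)$, so it equals $1$. By \eqref{xi} and Lemma~\ref{lem-kill},
$$(x\otimes1)\,p_D=(1\otimes x)\,p_D=p_D\,(1\otimes x).$$
For the second equality, note that $1\otimes x$ commutes with the first tensor factor up to one crossing, and with the second up to either crossing. It therefore commutes with any element $\one\to M_{YX}$. Thus $x\mapsto(x\otimes1)p_D$ is a bimodule section of $\mu$, and $A$ is \'etale. It is connected because $\hom(\one,A)$ is a field. Finally, $A'_X\cong A_{{}^\vee X}$.
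\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-objects}]
Assume (2). Then $A_X=A'_X=\one$ for every simple $X$, by Proposition~\ref{prop-etale}. By Lemma~\ref{kunneth}, $\cO(YX)$ is a field whenever $X$ and $Y$ are simple. So the simple objects form a monoid.

Consider $\ev:D\to\one$, where $D=X^\vee X$ is simple. The equivalence $\End(X)\simeq\hom(D,\one)$ identifies the functor $b\mapsto1_X\otimes b$ with $b\mapsto b\circ\ev$. The former is fully faithful, since its unit is $b\to A'_X\otimes b$. The latter has right adjoint $-\circ\ev^L$, where $\ev^L$ is left adjoint to $\ev$. So the unit $\id_\one\to\ev\circ\ev^L$ is invertible.

By a triangle identity, the counit $\ev^L\circ\ev\to\id_D$ becomes invertible after applying $\ev\circ-$. This functor is exact, and by Schur's Lemma it kills no nonzero object. Hence the counit is invertible and $X^\vee X\simeq\one$. A monoid with left inverses is a group, which proves (1).

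Conversely, let $Q\neq\one$ be a connected \'etale algebra in $\cB$. It is a simple object $X$ of $\cat{Sep}(\cB,\Gamma)$, where $\Gamma$ is the trivial group. Since $Q$ is commutative, bimodule maps $b\otimes Q\to Q$ are the same as morphisms $b\to Q$. Thus $A_X=Q$. If $X$ were invertible, then $-\otimes X$ would be an equivalence and $A_X$ would be $\one$.
\end{proof}

\begin{rem}
The hom-categories must be assumed abelian. The $2$-category of Landau--Ginzburg models has duals and adjoints \cite{CM}, and its lines are $\cat{SVec}$. The potential $x^3$ has $\cO=\bC[x]/(x^2)$, so it is indecomposable but not invertible.
\end{rem}

\section{Proof of Theorem~\ref{thm-cosets}}\label{sec-cosets}

Because simple summands are canonical, a simple summand of $X_1\cdots X_m$ determines a component for every pair of indices $0\leq i<j\leq m$. We will interpret these as the relative positions of $m+1$ points of $S$.

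\begin{definition}
A \define{walk} of length $m\geq0$ is a tuple $w=(X_1,\dots,X_m;Z)$, where the \define{steps} $X_k$ are objects and $Z$ is a simple summand of $X_1\cdots X_m$. It is \define{equivalent} to $(X'_1,\dots,X'_m;Z')$ if there are $1$-morphisms $f_k:X_k\to X'_k$ such that the entry $Z\to Z'$ of $f_1\otimes\dots\otimes f_m$ is nonzero.
\end{definition}

We call $0,\dots,m$ the \define{vertices} of $w$. For $i\leq j$ there is a unique simple summand $Z_{ij}$ of $X_{i+1}\cdots X_j$ such that $Z$ lies in $X_1\cdots X_i\,Z_{ij}\,X_{j+1}\cdots X_m$. Write $c(i,j)$ for its component. For a nonempty set $F=\{i_0<\dots<i_r\}$ of vertices, the \define{restriction} $w|_F$ is the walk with steps $X_{i_{k-1}+1}\cdots X_{i_k}$ and summand $Z_{i_0i_r}$. Restriction is transitive.

\begin{lemma}\label{lem-walk}
\begin{enumerate}
\item Equivalence of walks is an equivalence relation, and it is preserved by restriction. We call its classes \define{types}.
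\item If $f:X_k\to X'_k$ is nonzero on $Z_{k-1,k}$, then $w$ is equivalent, through $\id\otimes f\otimes\id$, to a walk in which $X_k$ is replaced by $X'_k$.
\item There are finitely many types with prescribed components $c(0,1),\dots,c(m-1,m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Symmetry follows by taking adjoints. Transitivity follows from Schur's Lemma and the absence of cancellation. If the entry $Z_{ij}\to Z'_{ij}$ of $f_{i+1}\otimes\dots\otimes f_j$ vanishes, then so does the entry $Z\to Z'$ of $f_1\otimes\dots\otimes f_m$. This proves (1). Part (2) is Corollary~\ref{cor-support}. By (2), each step can be replaced by a fixed simple object of the prescribed component. The product of these objects has finitely many simple summands, which proves (3).
\end{proof}

There is one type of length $0$, and the types of length $1$ are the components. An \define{extension} of a type of length $m$ is a type of length $m+1$ which restricts to it on $\{0,\dots,m\}$.

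\begin{lemma}[Amalgamation]\label{amalg}
Let $u$ be a walk of length $N$, let $F$ be a nonempty set of its vertices, and let $\theta'$ extend the type of $u|_F$. Then the type of $u$ has an extension whose restriction to $F\cup\{N+1\}$ is $\theta'$. There are only finitely many such extensions.
\end{lemma}

\begin{proof}
Write $u=(X_1,\dots,X_N;Z)$, $i=\min F$ and $j=\max F$. Put $U=X_1\cdots X_i$ and $W=X_{j+1}\cdots X_N$. Represent $\theta'$ by $(Y_1,\dots,Y_m,Y;Z')$. By hypothesis there are $1$-morphisms $f_k$ from the $Y_k$ to the steps of $u|_F$ whose tensor product has a nonzero entry $f:Z'_{0m}\to Z_{ij}$.

The projection $q:UZ_{ij}W\to Z$ has a nonzero mate $\phi:Z_{ij}\to{}^\vee U\,Z\,W^\vee$. By Schur's Lemma $\phi f\neq0$, and by Corollary~\ref{cor-support} the morphism $\phi f\otimes\id_Y$ is nonzero on $Z'$. Undoing the mate in $U$, we see that the composite
$$UZ'\longrightarrow UZ'_{0m}Y\xrightarrow{\ \id\otimes f\otimes\coev\otimes\id\ }UZ_{ij}WW^\vee Y\xrightarrow{\ q\otimes\id\ }ZW^\vee Y$$
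is nonzero. Choose a simple summand $Z''$ of the target onto which its projection is nonzero.

The walk $(X_1,\dots,X_N,W^\vee Y;Z'')$ restricts to $u$. By the choice of $Z''$, the entry $Z'\to Z''_{i,N+1}$ of $f_1\otimes\dots\otimes f_m\otimes(\coev\otimes\id_Y)$ is nonzero. So the restriction to $F\cup\{N+1\}$ has type $\theta'$.

In any such extension, \eqref{frob} confines $c(N,N+1)$ to the finite set $c(j,N)^*\cdot c(j,N+1)$, which is determined by $u$ and $\theta'$. Finiteness follows from Lemma~\ref{lem-walk}(3).
\end{proof}

\begin{lemma}\label{generic}
There is a linearly ordered set $I$ with a least element $0$, and a type $\theta(F)$ with vertex set $F$ for each finite nonempty $F\subset I$, such that:
\begin{enumerate}
\item the types $\theta(F)$ are compatible with restriction;
\item each extension of $\theta(F)$ equals $\theta(F\cup\{i\})$ for a cofinal set of $i>\max F$.
\end{enumerate}
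\end{lemma}

\begin{proof}
Suppose that $(I,\theta)$ satisfies (1), and let $\theta'$ extend $\theta(F)$. Adjoin a new largest element $\infty$. For finite $F'\subset I$ containing $F$, consider the types on $F'\cup\{\infty\}$ which restrict to $\theta(F')$ and to $\theta'$. By Lemma~\ref{amalg}, these form an inverse system of nonempty finite sets. A point of the inverse limit extends $\theta$ to $I\cup\{\infty\}$, with $\theta(F\cup\{\infty\})=\theta'$.

By transfinite recursion, taking unions at limit stages, do this for all pairs $(F,\theta')$ with $F$ in the original set $I$. Starting from $\{0\}$, repeat this whole procedure countably many times and take the union.
\end{proof}

We need two standard facts from model theory \cite[Chapters 3 and 10]{Hod}. First, tuples matched by a back-and-forth system of partial isomorphisms satisfy the same first-order formulas. Second, every structure has an elementary extension which is \define{strongly $\omega$-homogeneous}: any two finite tuples satisfying the same formulas are related by an automorphism.

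\begin{proof}[Proof of Theorem~\ref{thm-cosets}]
For $i<j$ in $I$, put $c(i,j)=\theta(\{i,j\})\in\pi_0\cC$. Put also $c(j,i)=c(i,j)^*$ and $c(i,i)=e$. Then $c(i,k)\in c(i,j)\cdot c(j,k)$ for $i\leq j\leq k$, and hence for all $i,j,k$ by \eqref{frob}. So $c(i,j)=e$ is an equivalence relation on $I$, and $c$ descends to the quotient set $S_0$. Each equivalence class is cofinal by Lemma~\ref{generic}(2).

Every tuple $\bar x\in S_0^{m+1}$ therefore has a lift $0<i_0<\dots<i_m$. We say that $\bar x$ \define{realizes} $\theta(\{i_0,\dots,i_m\})$. If $\bar x$ realizes a type, then:
\begin{itemize}
\item every $(\bar x,x')$ realizes some extension of that type, by cofinality;
\item every extension of that type is realized by some $(\bar x,x')$, by Lemma~\ref{generic}(2).
\end{itemize}
In particular every type is realized, with any prescribed first point.

Let $\approx$ be the equivalence relation on tuples generated by realizing a common type. It preserves the components $c(x_j,x_k)$, and so it preserves equalities between coordinates. It is stable under deleting coordinates. By the two properties above, if $\bar x\approx\bar y$, then for every $x'$ there is a $y'$ with $(\bar x,x')\approx(\bar y,y')$. It follows that $\approx$ is stable under any reindexing of coordinates: append the desired coordinates of $\bar x$ one at a time, note that their partners are forced by equality, and delete the original coordinates.

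Make $S_0$ a first-order structure with one relation for each $\approx$-class. We have just shown that $\approx$ is a back-and-forth system. So all tuples in one class satisfy the same formulas. There is one unary relation, and the binary relations are the sets $R_a=\{(x,y):c(x,y)=a\}$. The following statements hold in $S_0$:
\begin{itemize}
\item $R_e$ is equality, and $R_{a^*}$ is the transpose of $R_a$;
\item the composite relation $R_aR_b$ is the finite union of the $R_d$ with $d\in a\cdot b$;
\item for fixed $a_1,\dots,a_m$, the tuples with $(x_{k-1},x_k)\in R_{a_k}$ for all $k$ form a finite disjoint union of classes.
\end{itemize}
For the second statement, one inclusion was shown above. For the other, each $d\in a\cdot b$ occurs in a realized walk of length $2$, so one pair in $R_d$ lies in $R_aR_b$, and then all of them do. The third statement is Lemma~\ref{lem-walk}(3).

These statements are first-order, so they persist in a strongly $\omega$-homogeneous elementary extension $S_1$ of $S_0$. In particular $\bigcup_aR_a$ is an equivalence relation on $S_1$. Let $S$ be the class containing $S_0$, and let $G$ be the automorphism group of the induced structure on $S$. It is closed in $\Sym(S)$.

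Each tuple in $S$ lies in exactly one of our relations. Two tuples in the same relation are related by an automorphism of $S_1$, and this automorphism preserves $S$ because it takes a point of $S$ into $S$. Thus
\begin{equation}\label{orbits}
\text{the inclusion $S_0\subset S$ induces bijections}\quad S_0^{m+1}/{\approx}\ \cong\ G\backslash S^{m+1}.
\end{equation}
So $G$ is transitive on $S$ and on each $R_a$. Let $o\in S_0$ be the class of $0$, and let $H$ be its stabilizer. Then $a\mapsto\{g:(o,go)\in R_a\}$ is a bijection from $\pi_0\cC$ to $H\backslash G/H$. It respects products by the formula for $R_aR_b$.
\end{proof}

\section{Proof of Theorem~\ref{thm-galois}}\label{sec-galois}

Fix a component $a$. Consider the diagram in $\cB$ formed by the maps $s_f$ and $t_f$, for all nonzero $1$-morphisms $f$ between simple objects of $a$. These maps are injective by Proposition~\ref{prop-etale}. The limits of the finite connected subdiagrams containing a given $A_X$ are therefore subobjects of $A_X$, and they stabilize because $A_X$ has finite length. So the diagram has a limit, and this limit is preserved by tensoring with any object of $\cB$.

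\begin{definition}
Let $T_a$ be this limit. Define $T'_a$ in the same way from the algebras $A'$.
\end{definition}

Thus $T_a$ is a unital subalgebra of $A_X$ for every simple $X\in a$, and it is commutative and connected. Extending by zero on other components gives multiplicative maps $\tau_X:T_a\to A_X$ for all objects $X$. They satisfy
\begin{equation}\label{natural}
s_f\tau_X=t_f\tau_{X'}\qquad\text{for every }f:X\to X'.
\end{equation}

\begin{proposition}\label{prop-T}
The algebra $T_a$ is transparent and \'etale. There is an isomorphism $T'_{a^*}\cong T_a$ with the following property. For all simple $Y\in a^*$ and $X\in a$, the separability idempotent $\delta_a:\one\to T'_{a^*}\otimes T_a$ maps to the idempotent of $\cO(YX)$ which projects onto the summands in the component $e$.
\end{proposition}

\begin{proof}
Transparency needs proof only for $n=2$. Fix a simple $X\in a$, write $L=-\otimes1_X$, and let $\phi:LT_a\to1_X$ correspond to $\tau_X$. Apply \eqref{natural} to $f=Lb$ for $b\in\cB$. It says that $Lb\circ\phi$ equals $\phi\circ Lb$ precomposed with the interchanger of $T_a$ past $Lb$. The same equation holds with the interchanger of $b$ past $LT_a$, by its naturality with respect to $\phi$. These two interchangers are the images under $L$ of the two crossings $b\otimes T_a\to T_a\otimes b$. By adjunction, the two crossings agree after composing with the injection $T_a\otimes b\to A_X\otimes b=L^RLb$. So they agree. The same argument applies to $T'_{a^*}$.

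The projections onto the component $e$ commute with all $1$-morphisms. By Lemma~\ref{kunneth}, they therefore form a family of elements $\one\to A'_Y\otimes A_X$ which is compatible with $s$ and $t$ in each variable. This family defines an idempotent $\delta_a:\one\to T'_{a^*}\otimes T_a$.

Now take $Y=X^\vee$, and regard $T_a$ and $T'_{a^*}$ as subalgebras of $A$ as in \eqref{xi}. Since $\ev$ vanishes outside the component $e$, we have $\mu(\delta_a)=1$. Let $x$ be an element of $T_a$. Every $h:YX\to\one$ has the form $\ev\circ(\id_Y\otimes f)$. The element $\xi(x)$ lies in $A\otimes T_a$, so \eqref{natural} gives $s_{Y\otimes f}\xi(x)=t_{Y\otimes f}\xi(x)$. Composing with $\ev$ shows that $s_h\xi(x)$ is the whiskering of $s_\ev\xi(x)=0$ by $\id_Y\otimes f$. Every simple summand of $YX$ in the component $e$ supports a nonzero $h$. Hence Lemma~\ref{lem-kill} gives
$$(x\otimes1)\,\delta_a=(1\otimes x)\,\delta_a.$$
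Writing $h=\ev\circ(g\otimes\id_X)$ instead gives the same identity for elements $x$ of $T'_{a^*}$.

The identity therefore holds on the transparent subalgebra $E\subset A$ generated by $T_a$ and $T'_{a^*}$. So $E$ is \'etale with separability idempotent $\delta_a$. Let $\tr:E\to\one$ be the trace of multiplication. Then $(\tr\otimes\id)\delta_a$ is the dimension of the $E$-module $\delta_a(E\otimes E)\cong E$, which is $1$. Hence every element $x$ of $E$ equals $(\tr\otimes\id)((x\otimes1)\delta_a)$, and this lies in $T_a$. Thus $E=T_a$, and symmetrically $E=T'_{a^*}$.
\end{proof}

Let $w=(X_1,\dots,X_m;Z)$ be a walk and put $a_k=c(0,k)$. Tensoring on the right and restricting to $Z$ gives homomorphisms $T_{a_k}\to A_{Z_{0k}}\to A_Z$. Their product is a unital homomorphism
$$\chi_w:T_{a_1}\otimes\dots\otimes T_{a_m}\to A_Z.$$
Since $A_Z$ is connected, $\chi_w$ factors through exactly one factor $P(w)$ of its source, and it is injective on that factor.

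Suppose that $w$ is equivalent to $w'$ through a nonzero entry $f:Z\to Z'$ of $f_1\otimes\dots\otimes f_m$. Applying \eqref{natural} to each $f_1\otimes\dots\otimes f_k$ gives $s_f\chi_w=t_f\chi_{w'}$. As $s_f$ and $t_f$ are injective, $P(w)=P(w')$. By construction, restricting $w$ to a set of vertices containing $0$ corresponds to omitting tensor factors.

\begin{proposition}\label{prop-types}
The map $w\mapsto P(w)$ is a bijection from the types with $c(0,k)=a_k$ for all $k$ to the factors of $T_{a_1}\otimes\dots\otimes T_{a_m}$.
\end{proposition}

\begin{proof}
\emph{Surjectivity.} We use induction on $m$, the case $m=0$ being trivial. Given $w$, a component $b$, and a primitive idempotent $q$ of $P(w)\otimes T_b$, we must find an extension of $w$ whose factor is cut out by $q$. Choose a simple $X\in b$ and put $W=ZZ^\vee X$. The maps $P(w)\to A_Z\to A_W$ and $\tau_W$ multiply to a multiplicative map $\chi:P(w)\otimes T_b\to A_W$.

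Let $f=\coev_Z\otimes\id_X:X\to W$. The source of $\coev_Z$ is $\one$, so $A'_{\coev}=A_{\coev}$ and $M_f=A_f$. Thus $A_f\cong A_{\coev}\otimes A_X$ by Lemma~\ref{kunneth}. By \eqref{natural}, the map $t_f\chi$ is the tensor product of $\tau_X$ with the unital homomorphism $P(w)\to A_{ZZ^\vee}\to A_{\coev}$. Both are injective. Hence $\chi(q)$ is a nonzero idempotent of $\cO(W)$. Choose a simple summand $Z'$ of $W$ in its support. Then $Z'\in b$, and $(X_1,\dots,X_m,Z^\vee X;Z')$ is the required extension.

\emph{Injectivity.} Fix a factor $P$. Apply surjectivity to $\cC$ with the opposite tensor product, using $T'_{a_k^*}\cong T_{a_k}$. We obtain a walk $(Y_m,\dots,Y_1;V)$, with vertices $-m,\dots,0$ and $c(-k,0)=a_k^*$, whose homomorphism to $A'_V$ factors through an injection $P\to A'_V$. We show that every $w$ with $P(w)=P$ is equivalent to $({}^\vee Y_1,\dots,{}^\vee Y_m;{}^\vee V)$.

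The product of the idempotents $\delta_{a_k}$ has nonzero image in $P\otimes P$, since multiplication sends that image to $1$. It therefore has nonzero image in $\hom(\one,A'_V\otimes A_Z)=\cO(VZ)$. Choose a simple summand $D$ of $VZ$ in its support. By Proposition~\ref{prop-T}, the walk
$$(Y_m,\dots,Y_1,X_1,\dots,X_m;D)$$
has $c(-k,k)=e$ for every $k$.

For any walk with this property, there are $h_k:Y_kX_k\to\one$ whose nested composite is nonzero on $D$. Indeed, choose $h_1$ nonzero on $D_{-1,1}$. By Lemma~\ref{lem-walk}(2), the morphism $\id\otimes h_1\otimes\id$ has a nonzero entry from $D$ to a simple summand $D'$ of $Y_m\cdots Y_2X_2\cdots X_m$. The shorter walk given by $D'$ has the same property by Lemma~\ref{lem-walk}(1). The claim follows by induction and Schur's Lemma.

In particular the nested composite is nonzero on $VZ$. Its mate is the tensor product of the mates $X_k\to{}^\vee Y_k$ of the $h_k$. So this tensor product has a nonzero entry $Z\to{}^\vee V$, as required.
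\end{proof}

\begin{lemma}\label{lem-diag}
If $c(j,k)=e$ in a walk $w$, where $0<j<k$, then $a_j=a_k$, and $\chi_w$ has the same restriction to the $j$th and $k$th tensor factors.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-walk}(2), the restriction $w|_{\{0,j,k\}}$ is equivalent to $(X,\one;X)$ for some simple $X$. The factor of this walk is cut out by $\delta_{a_j}$. So $\chi_w$ sends $\delta_{a_j}$, placed in positions $j$ and $k$, to $1$. Now use $(x\otimes1)\delta_{a_j}=(1\otimes x)\delta_{a_j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-galois}]
Take $I$, $S_0$ and $G$ as in \S\ref{sec-cosets}. Given $\bar x\in S_0^m$, put $a_k=c(o,x_k)$. Choose lifts $i_1,\dots,i_m\in I\smallsetminus\{0\}$, in any order and possibly with repetitions, and a finite $F\subset I\smallsetminus\{0\}$ containing them. The positions $i_k$ give a homomorphism
$$T_{a_1}\otimes\dots\otimes T_{a_m}\to P\bigl(\theta(\{0\}\cup F)\bigr).$$
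Its target is connected, so it singles out a factor $P(\bar x)$ of its source. This factor is independent of $F$ by compatibility with restriction, and independent of the lifts by Lemma~\ref{lem-diag}. By construction, $\bar x\mapsto P(\bar x)$ is compatible with permuting, repeating and omitting indices.

For an increasing lift $\bar\imath$ we have $P(\bar x)=P(\theta(0,\bar\imath))$. By Proposition~\ref{prop-types}, the type $\theta(0,\bar\imath)$ depends only on $\bar x$, and hence so does $\theta(\bar\imath)$. So every tuple realizes exactly one type. By \eqref{orbits} we obtain bijections
$$H\backslash S^m\cong G\backslash S^{m+1}\cong\{\text{types of length }m\},$$
which send $\bar x\in S_0^m$ to the type realized by $(o,\bar x)$. Every $H$-orbit meets $S_0^m$, since every type is realized with first point $o$.

The type realized by $(o,\bar x)$ is $\theta(i_0,\bar\imath)$ for an increasing lift with $c(0,i_0)=e$. By Lemma~\ref{lem-walk}(2), the first step of $\theta(0,i_0,\bar\imath)$ can be taken to be $\one$. So $\theta(i_0,\bar\imath)=\theta(0,\bar\imath)$. The bijection from orbits to factors given by Proposition~\ref{prop-types} is therefore $\bar x\mapsto P(\bar x)$, and it has the stated compatibilities.
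\end{proof}

\section{Proof of Theorem~\ref{thm-sharp}}\label{sec-sharp}

\begin{proof}[Proof of (1)]
If $\cE$ is completely anisotropic, then every $T_a$ is $\one$. By Theorem~\ref{thm-galois}, $H$ is transitive on $S_a\times S_a$, so $S_a$ is a point. Thus $H$ is trivial and $\pi_0\cC\cong G$.

Conversely, let $Q\neq\one$ be a transparent connected \'etale algebra in $\cB$, and put $V=\Spec Q$. Let $\Gamma_r\subset V^r$ be the complement of the diagonals $v_k=v_{k+1}$, and let $\Gamma=\coprod_{r\geq0}\Gamma_r$. Think of $\Gamma$ as the reduced words in a free product of copies of $\bZ/2$ indexed by $V$. Diagonals are unions of components, so each power of $V$ is partitioned by the pattern of equalities among its coordinates. On each part, concatenation followed by cancellation is a coordinate projection. This defines a multiplication on $\Gamma$, with inverse given by reversal. The group axioms hold on each part for the same reason that they hold for sets.

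The tensor $2$-category $\cat{Sep}(\cB,\Gamma)$ has lines $\cB$. The product $\Gamma_1\cdot\Gamma_1$ contains $\Gamma_0$ and all components of $\Gamma_2$. The scheme $\Gamma_2$ is nonempty, because the kernel of $Q\otimes Q\to Q$ is isomorphic to $Q\otimes(Q/\one)\neq0$. So this product is not a single component.
\end{proof}

\begin{proof}[Proof of (2)]
If $S_a$ is infinite, then every partition of $\{1,\dots,m\}$ is the pattern of equalities of some tuple in $S_a^m$. By Theorem~\ref{thm-galois}, the length of $T_a^{\otimes m}$ is then at least the $m$th Bell number, which grows faster than any exponential. So under moderate growth every $S_a$ is finite. The open subgroup $H$ of $G$ is then closed in the profinite group $\prod_a\Sym(S_a)$. This proves the first assertion.

Conversely, let $H$ be a compact open subgroup of a topological group $G$, and put $S=G/H$. Consider $S\times S$ matrices of finite semisimple $\bC$-linear categories, with finitely many nonzero entries in each row and column. They form a monoidal $2$-category with duals and adjoints under
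$$(X\otimes Y)_{xz}=\bigoplus_yX_{xy}\boxtimes Y_{yz}.$$
The abstract group $G$ acts on it, and the homotopy fixed points again have duals, adjoints and direct sums. Let $\cC$ be the full sub-$2$-category of fixed points $X$ such that $X$ is supported on finitely many $G$-orbits, and the action of each stabilizer $G_{xy}$ on $X_{xy}$ is trivializable on a subgroup of finite index.

Any two stabilizers of nonempty finite tuples are commensurable, so $\cC$ is closed under products. It is also closed under duals, sums and summands. Its hom-categories are finite products of categories of equivariant objects in finite semisimple categories, so they are abelian with objects of finite length. Each object is a finite sum of simple objects, one for each $G$-orbit of simple objects of its entries. Thus $\cC$ is a tensor $2$-category. Its lines are the finite-dimensional representations of the abstract group $H$, which have moderate growth.

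There are no nonzero $1$-morphisms between objects supported on different orbits. Two nonzero objects on the same orbit are joined by a nonzero $1$-morphism, induced from a subgroup of finite index on which both actions are trivial. Finally, the support of a product is the composite of the supports. So $\pi_0\cC\cong H\backslash G/H$, compatibly with products.
\end{proof}

\begin{proof}[Proof of (3)]
Let $\cB$ be the Delannoy category over $\bC$ \cite{HSS}. It is a semisimple symmetric tensor category containing a connected \'etale algebra $P$, the Schwartz space of $\bR$. The factors of $P^{\otimes m}$ correspond to the orbits of $\Aut(\bR,<)$ on $\bR^m$, compatibly with projections and diagonals \cite{HSS,HS}.

Let $\Gamma=\Spec(P\otimes P)$ be the pair groupoid of $\Spec P$. By Proposition~\ref{prop-sep}, the tensor $2$-category $\cat{Sep}(\cB,\Gamma)$ is locally semisimple. It has three components $e$, $a$ and $a^*$, given by $x=y$, $x<y$ and $x>y$. Transitivity of the order gives $a\cdot a=\{a\}$.

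A compact open subgroup $H\subset G$ with finitely many double cosets has finite index. Every $g\in G$ then has a positive power in $H$. So no double coset other than $H$ can equal its own square.
\end{proof}

\begin{rem}
Suppose that the \'etale algebras of $\cE$ are dual to the finite continuous $\Pi$-sets for a profinite group $\Pi$. For example, $\Pi$ is the absolute Galois group of $k$ if $\cE=\cat{Vec}_k$, and it is $\pi_0K$ if $\cE=\cat{Rep}(K)$ for an affine group scheme $K$ over an algebraically closed field. Then \emph{$H$ is the image of $\Pi$ in the permutations of $\coprod_a\Spec T_a$}.

Indeed, $S_a$ and $\Spec T_a$ have the same size by Theorem~\ref{thm-galois}, namely the largest $m$ for which some orbit on $m$-tuples avoids all diagonals. For a finite set $J$ of components, list the points of $\coprod_{a\in J}S_a$ as a tuple. The corresponding $\Pi$-orbit is a nonempty finite set of bijections onto $\coprod_{a\in J}\Spec T_a$. A point of the inverse limit over $J$ is a bijection $S\cong\coprod_a\Spec T_a$ which matches the orbits on all tuples. Closed permutation groups with the same orbits on all tuples are equal.
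\end{rem}

\end{document}
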